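\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cnum}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ddc}{dd^{c}}
\newcommand{\hlim}{h^{\lim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Limiting configurations of harmonic bundles\\
and subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
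Let $h_t$ be the Hermitian-Einstein metric with prescribed determinant of a stable Higgs bundle $(E,\delbar_E,t\theta)$ on a compact Riemann surface, where $\theta$ is generically regular semisimple. Mochizuki proved that the Hitchin equation decouples as $t\to\infty$, and that in rank two the suitably rescaled metrics $h_t$ tend to a limiting configuration with explicit parabolic weights. We give short proofs of both theorems. In the second, the weights are read off from the Riesz masses of two subharmonic functions, which we determine by a Schwarz lemma. No model solutions or approximate solutions are used. The argument also shows that the error is $O((\log t)^{-1/2})$.
\end{abstract}

\section{Introduction}

Consider a stable Higgs bundle $(E,\delbar_E,\theta)$ of rank $r$ and arbitrary degree on a compact connected Riemann surface $X$, and a Hermitian metric $h_{\det(E)}$ of $\det(E)$. For a Hermitian metric $h$ of $E$, we write $\nabla_h$ for the Chern connection, $R(h)$ for its curvature, $R(h)^{\bot}$ for the trace-free part of $R(h)$, and $\theta^{\dagger}_h$ for the adjoint of $\theta$. The metric is Hermitian-Einstein if $R(h)^{\bot}+[\theta,\theta^{\dagger}_h]=0$, and harmonic if in addition $\tr R(h)=0$. By the theorem of Hitchin \cite{H} and Simpson \cite{S1}, a Higgs bundle on $X$ has a Hermitian-Einstein metric with prescribed determinant exactly when it is polystable, and the metric is unique up to automorphisms of the Higgs bundle. So each $t>0$ determines a unique metric $h_t$ with
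\[
 R(h_t)^{\bot}+t^2[\theta,\theta^{\dagger}_{h_t}]=0,
 \qquad \det(h_t)=h_{\det(E)}.
\]
We suppose throughout that $\theta$ is generically regular semisimple, i.e., that its eigenvalues are distinct outside a finite set $D(E,\theta)$.

Mazzeo, Swoboda, Weiss and Witt \cite{MSWW} found the limit of $h_t$ as $t\to\infty$ when $r=2$ and the spectral curve is smooth, and they named it a limiting configuration. Katzarkov, Noll, Pandit and Simpson \cite{KNPS} asked for the asymptotics of the associated parallel transport, and Collier and Li \cite{CL} treated certain cyclic Higgs bundles. Mochizuki \cite{M} then proved two general theorems: the asymptotic decoupling in any rank, and the convergence to a limiting configuration in rank two with no smoothness assumption. We reprove both. The main simplification is in the second.

\subsection{Asymptotic decoupling}

On $X\setminus D(E,\theta)$, let $h_{t,0}$ be the metric which agrees with $h_t$ on each eigenline of $\theta$ and makes the eigenlines orthogonal. For $h=h_t$ or $h_{t,0}$, put $\DD_h:=\nabla_h+t\theta+t\theta^{\dagger}_h$. We measure forms with a fixed K\"ahler metric of $X$.

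\begin{thm}[{\cite[Theorems 1.2 and 1.4]{M}}]
\label{thm;A}
For a compact set $K\subset X\setminus D(E,\theta)$ there are $C,\epsilon>0$, depending only on $K$, the K\"ahler metric and the spectral curve, with the following property. On $K$ and for $t\geq1$, we have $C^{-1}h_{t,0}\leq h_t\leq Ch_{t,0}$, and the $h_t$-norms of
\[
 R(h_t)^{\bot},\qquad t^2[\theta,\theta^{\dagger}_{h_t}],\qquad
 R(h_{t,0})-r^{-1}R(h_{\det(E)})\id_E,\qquad \DD_{h_t}-\DD_{h_{t,0}}
\]
are at most $Ce^{-\epsilon t}$.
\end{thm}

This comes from an estimate on discs, Theorem \ref{thm;local}, which controls all derivatives. The solution of the Hitchin WKB-problem \cite[Theorem 1.5]{M} follows from it by Gronwall's inequality (Corollary \ref{cor;WKB}). Sagman and Smillie \cite{SS} have extended these results of \cite{M} to arbitrary Higgs fields.

\subsection{Convergence to the limiting configuration}

\subsubsection{The statement}
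\label{subsection;intro}

Let $r=2$. Subtracting a scalar form from $\theta$ does not affect $h_t$, so we take $\tr\theta=0$. The essential case is that of a reducible spectral curve, where the eigenvalues are $\pm\omega$ for a holomorphic one form $\omega\neq0$. Let $Z$ be the zero set of $\omega$. The images of $E$ under the two meromorphic eigenprojections are line bundles $L_1,L_2$, which we number so that $\deg L_1\leq\deg L_2$. We have $E\subset L_1\oplus L_2$, with equality outside $Z$. For $P\in Z$, let $\ell_P$ be the length of $(L_1\oplus L_2)/E$ at $P$, and let $n_P-1$ be the order of $\omega$ at $P$. Mochizuki's parabolic weights are
\begin{equation}
\label{eq;weights}
 b_{1,P}:=\max\{\ell_P/2-n_Pa,\,0\},\qquad b_{2,P}:=\ell_P-b_{1,P},
\end{equation}
where $a\geq0$ is the number for which $\sum_Pb_{1,P}=\deg L_1-\deg(E)/2$. They determine a projectively flat metric $\hlim=\hlim_{L_1}\oplus\hlim_{L_2}$ on $X\setminus Z$, up to the automorphisms $\Psi_{\gamma}:=\gamma\id_{L_1}\oplus\gamma^{-1}\id_{L_2}$ $(\gamma>0)$. (See \S\ref{section;limit}.)

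\begin{thm}[Theorem \ref{thm;main}]
\label{thm;B}
Fix $Q\in X\setminus Z$, and choose $\gamma(t,Q)>0$ so that $\Psi_{\gamma(t,Q)}^{\ast}h_t$ and $\hlim$ agree on $L_{1|Q}$. Then, on each compact subset of $X\setminus Z$, the difference $\Psi_{\gamma(t,Q)}^{\ast}h_t-\hlim$ and all its derivatives are $O((\log t)^{-1/2})$ as $t\to\infty$.
\end{thm}

Without the rate, this is \cite[Theorem 5.1]{M}. We also recover the convergence of the connections and the statements for symmetric Higgs bundles and irreducible spectral curves \cite[Corollary 5.2, Theorem 5.3, Corollary 5.4]{M}.

\subsubsection{The method}

The proof in \cite{M} builds model solutions on $\cnum$ from the Kobayashi-Hitchin correspondence for wild harmonic bundles, and studies how they vary and degenerate with the parabolic weight. Local metrics of three kinds, according to the sign of $\ell_P/2-n_Pa$, are glued to $\hlim$, and the result is compared with $h_t$ by weak compactness. Mochizuki and Szab\'o \cite{MS} later replaced the models by solutions of a Dirichlet problem. Their argument works in any rank, but it retains the gluing and assumes conditions on the spectral data, for example local irreducibility. Exponential rates are known under additional hypotheses \cite{MSWW,F,MS,HHL}. We know of no earlier rate in the generality of Theorem \ref{thm;B}, and we do not claim that ours is optimal.

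Here we work with $h_t$ alone. If $s_j$ is a holomorphic frame of the eigenline $E\cap L_j$, then $\log|s_j|$ is subharmonic, and its total Riesz mass on $X$ is given by a degree. By the decoupling, the mass gathers in the discs of radius about $t^{-1/n_P}$ around the points $P\in Z$. Let $w_{j,P}$ be the mass near $P$. Green's formula reduces the theorem to finding the limits of these numbers.

The frames can be chosen so that $s_1+s_2$ vanishes to order $\ell_P$ at $P$. If $|s_1|$ is much larger than $|s_2|$ on the small disc, then $s_1$ is close to a section with a zero of order $\ell_P$, and so $w_{1,P}$ cannot be much less than $\ell_P$. This is our Schwarz lemma (Proposition \ref{prop;schwarz}). Comparing it at two points of $Z$ gives the rule (\ref{eq;weights}).

Several ingredients are not new. The material of \S\ref{section;limit}, the scale $t^{-1/n_P}$ and the reduction of the irreducible case to the symmetric case are from \cite{M}. The inequalities of \S\ref{subsection;simpson} and Step 1 of the proof of Theorem \ref{thm;local} are a condensed form of arguments in \cite{S2} and \cite[\S2.1]{M}, which use the method of Ahlfors \cite{A}. Step 3 starts from a variant of \cite[Lemma 3.1]{S1}, and the use of exterior powers in \S\ref{subsection;WKB} is from \cite{KNPS}. All the proofs are included. Apart from the theorem of Hitchin and Simpson, we assume only classical analysis on Riemann surfaces.

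\section{Asymptotic decoupling}

\subsection{Simpson's estimate}
\label{subsection;simpson}

Let $(E,\delbar_E,\theta,h)$ be a harmonic bundle of rank $r$ on $\Delta(R):=\{|z|<R\}$, and write $\theta=f\,dz$. Endomorphisms carry the Hilbert-Schmidt norm. The Hitchin equation reads $R(h)=[f,f^{\dagger}]\,d\zbar\,dz$. Hence a holomorphic section $s$ satisfies
\begin{equation}
\label{eq;bochner}
 \del_z\del_{\zbar}|s|^2=|\nabla_zs|^2+|f^{\dagger}s|^2-|fs|^2.
\end{equation}
Where $s\neq0$, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq;log}
 \del_z\del_{\zbar}\log|s|^2\geq\frac{|f^{\dagger}s|^2-|fs|^2}{|s|^2}.
\end{equation}
If $fs=\lambda s$, then $|f^{\dagger}s|^2-|fs|^2=|(f^{\dagger}-\overline{\lambda})s|^2\geq0$. Thus {\em $\log|s|$ is subharmonic for every holomorphic eigensection $s$}. Both formulas also apply to the harmonic bundle $\End(E)$, on which $f$ and $f^{\dagger}$ act by commutators.

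\begin{lem}
\label{lem;simpson}
If the eigenvalues of $f$ are bounded by $M$, then $(R^2-|z|^2)|f|\leq C(1+M)$, where $C$ depends only on $r$ and $R$.
\end{lem}
\pf
A normal nilpotent matrix is zero. By homogeneity and the compactness of the unit sphere of matrices, it follows that $|f|^2\leq C_r\bigl(|[f,f^{\dagger}]|+M^2\bigr)$. Exhausting the disc by smaller ones, we may suppose that the data are smooth on its closure. If $f\not\equiv0$, then $y:=(R^2-|z|^2)|f|$ has a positive interior maximum. At that point, (\ref{eq;log}) for the section $f$ of $\End(E)$ gives
\[
 \frac{|[f,f^{\dagger}]|^2}{|f|^2}\leq\del_z\del_{\zbar}\log|f|^2
 \leq\frac{2R^2}{(R^2-|z|^2)^2}.
\]
So the maximum satisfies $y^2\leq C_r(\sqrt2Ry+R^4M^2)$, which proves the lemma.
\qed

\subsection{Almost orthonormal holomorphic frames}

Suppose now that $(E,f)=\bigoplus_{i=1}^r(E_i,\lambda_i)$ for line bundles $E_i$ and holomorphic functions $\lambda_i$, and that for some $B,T\geq1$ we have
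\begin{equation}
\label{eq;gap}
 |\lambda_i|\leq BT,\qquad|\lambda_i-\lambda_j|\geq T/B\quad(i\neq j).
\end{equation}

\begin{thm}
\label{thm;local}
Let $0<R_0<R$. There are holomorphic frames $v_i$ of $E_i$ on $\Delta(R_0)$ whose Gram matrix $H_{ij}:=h(v_j,v_i)$ satisfies
\[
 |H^{-1}|\leq C,\qquad
 \|H-I\|_{C^k(\Delta(R_0))}\leq C_ke^{-\epsilon_kT}\quad(k\geq0).
\]
The positive constants depend only on $r$, $B$, $R$, $R_0$ and $k$.
\end{thm}
\pf
Fix $R_0<R_1<R_2<R$. We call a quantity {\em negligible} if it is at most $Ce^{-\epsilon T}$, with constants of the kind allowed in the statement. Multiplication by a power of $T$ preserves this property.

\smallskip\noindent{\em Step 1: the angles.}
The projection onto $E_i$ is $\pi_i=\prod_{j\neq i}(f-\lambda_j)/(\lambda_i-\lambda_j)$. By Lemma \ref{lem;simpson}, each factor is bounded on $\Delta(R_2)$. So $|\pi_i|\leq C$ there, and the Leibniz rule gives $|[\pi_i,Y]|\leq CT^{-1}|[f,Y]|$ for every endomorphism $Y$. With respect to $E_i\oplus E_i^{\bot}$ we have
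\[
 \pi_i=\begin{pmatrix}1&b\\0&0\end{pmatrix},\qquad
 [\pi_i,\pi_i^{\dagger}]=\begin{pmatrix}bb^{\dagger}&-b\\-b^{\dagger}&-b^{\dagger}b\end{pmatrix}.
\]
Put $q:=|b|^2=|\pi_i|^2-1$. Applying (\ref{eq;bochner}) to $\pi_i$ and taking $Y=\pi_i^{\dagger}$, we find a constant $c>0$ such that
\[
 \del_z\del_{\zbar}q\geq|[f^{\dagger},\pi_i]|^2=|[f,\pi_i^{\dagger}]|^2
 \geq cT^2|[\pi_i,\pi_i^{\dagger}]|^2\geq cT^2q.
\]
For a small constant $\kappa>0$, the function $\psi:=C\exp\bigl(\kappa T(|z|^2-R_2^2)\bigr)$ satisfies $\del_z\del_{\zbar}\psi\leq cT^2\psi$ on $\Delta(R_2)$. For large $C$ it dominates $q$ on the boundary. Hence $q\leq\psi$ by the maximum principle, and $\pi_i-\pi_i^{\dagger}$ is negligible on $\{|z|\leq R_1\}$.

Let $\widehat{H}$ be the Gram matrix of unit vectors $u_i\in E_i$ at a point of this closed disc. For $i\neq j$ we have $h(u_i,u_j)=h\bigl((\pi_i-\pi_i^{\dagger})u_i,u_j\bigr)$, so $\widehat{H}-I$ is negligible. Also $\widehat{H}^{-1}$ is bounded, because the $\pi_i$ are bounded.

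\smallskip\noindent{\em Step 2: the lengths.}
By solving the scalar Dirichlet problem, we choose holomorphic frames $v_i$ of $E_i$ on $\Delta(R_1)$ with $|v_i|=1$ on the boundary. Subharmonicity gives $|v_i|\leq1$ inside. The function $\log\det H$ is harmonic, because $\tr R(h)=0$. The minimum principle and Hadamard's inequality now give
\[
 \min_{|z|=R_1}\det\widehat{H}\leq\det H\leq\prod_j|v_j|^2\leq|v_i|^2\leq1.
\]
By Step 1, it follows that $H-I$ is negligible and $H^{-1}$ is bounded on $\Delta(R_1)$.

\smallskip\noindent{\em Step 3: the derivatives.}
The estimates in this step are on compact subsets of $\Delta(R_1)$. Put $A:=H^{-1}\del_zH$ and $\Lambda:=\diag(\lambda_i)$. By (\ref{eq;bochner}),
\[
 \del_z\del_{\zbar}\tr(H-I)\geq\sum_i|\nabla_zv_i|^2\geq C^{-1}|A|^2.
\]
Integrating against a cut-off function shows that $A$ is negligible in $L^2$. The Hitchin equation and the definition of $A$ say that
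\[
 \del_{\zbar}A=\bigl[\Lambda,H^{-1}[\overline{\Lambda},H-I]\bigr],\qquad
 \del_zH=HA,\qquad\del_{\zbar}H={}^t\!\overline{A}H.
\]
Each derivative of $\Lambda$ is $O(T)$ by Cauchy's estimate. Suppose that $H-I$ is negligible in $C^k$, as it is for $k=0$. Then so is $\del_{\zbar}A$. The Cauchy-Pompeiu formula bounds the $C^k$-norm of $A$ on a disc by $\|\del_{\zbar}A\|_{C^k}+\|A\|_{L^2}$ on a larger disc, up to a constant. So $A$ is negligible in $C^k$, and $H-I$ is negligible in $C^{k+1}$. The theorem follows by induction.
\qed

\noindent{\bf Proof of Theorem \ref{thm;A}}\hspace{.1in}
On a disc in $X$, take a holomorphic frame $\sigma$ of $\det(E)$, and divide all metrics of $E$ by $|\sigma|_{h_{\det(E)}}^{2/r}$. We call this the {\em local normalization}. It makes $h_t$ harmonic, and it changes neither ratios of metrics nor differences of connections. Cover $K$ by finitely many discs on which Theorem \ref{thm;local} applies with $T=t$. In the frames $v_i$, the Higgs field is diagonal, the Gram matrix of $h_t$ is $H$, and that of $h_{t,0}$ is the diagonal part of $H$. The two matrices have bounded inverses and are exponentially close to $I$ in $C^2$. This gives all the assertions.
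\qed

\subsection{Hitchin WKB-problem}
\label{subsection;WKB}

This subsection is not used later. On any Riemann surface, let $h_t$ be a harmonic metric of a direct sum of Higgs line bundles $\bigoplus_{i=1}^r(E_i,t\phi_i)$. Take a $C^1$-path, parametrized by $s\in[0,1]$, along which $\phi_i=a_i\,ds$ with $\mathrm{Re}\,a_1<\cdots<\mathrm{Re}\,a_r$. Put $\alpha_i:=-\int_0^1\mathrm{Re}\,a_i\,ds$. Let $e^{\kappa_1}\geq\cdots\geq e^{\kappa_r}$ be the singular values, with respect to $h_t$, of the parallel transport $\Pi$ of $\DD_{h_t}$ along the path.

\begin{cor}
\label{cor;WKB}
We have $|\kappa_i-2t\alpha_i|\leq Ce^{-\epsilon t}$ for $t\geq t_0$, where $C,\epsilon,t_0>0$ depend only on the surface, the forms $\phi_i$ and the path.
\end{cor}
\pf
Along the path, use a frame of eigenvectors which is orthonormal and parallel for $h_{t,0}$. Multiply the $\DD_{h_t}$-parallel sections of $\bigwedge^kE$ by $\exp\bigl(2t\int_0^s\mathrm{Re}(a_1+\cdots+a_k)\bigr)$. They then satisfy $y'=(D+N)y$, where $D$ is diagonal with non-positive entries and first entry $0$, and $\delta:=\sup|N|=O(e^{-\epsilon t})$ by Theorem \ref{thm;local}. Gronwall's inequality gives $|y(s)|\leq e^{\delta}|y(0)|$. If $y(0)$ is the first basis vector, then $y_1'=(Ny)_1$ gives $|y_1(1)|\geq1-\delta e^{\delta}$. Since $h_t=(1+O(e^{-\epsilon t}))h_{t,0}$, we obtain
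\[
 \kappa_1+\cdots+\kappa_k=\log\bigl\|{\textstyle\bigwedge^k}\Pi\bigr\|_{\rm op}
 =2t(\alpha_1+\cdots+\alpha_k)+O(e^{-\epsilon t}).
\]
Taking differences in $k$ finishes the proof.
\qed

\section{Limiting configurations}
\label{section;limit}

\subsection{The eigenlines}

We return to the setting of \S\ref{subsection;intro}. Put $E_j:=E\cap L_j$. These are line subbundles of $E$ preserved by $\theta$. Since $E$ surjects onto each of $L_1$ and $L_2$, we have $L_j/E_j\simeq(L_1\oplus L_2)/E$. Hence
\[
 E_j=L_j\Bigl(-\sum\ell_PP\Bigr),\qquad
 \det(E)=(L_1\otimes L_2)\Bigl(-\sum\ell_PP\Bigr).
\]
Let $z$ be a coordinate centred at $P\in Z$. Choose a local holomorphic section $e$ of $E$ whose value at $P$ lies in neither $E_1$ nor $E_2$. Then its components $e_j\in L_j$ are frames of $L_j$ near $P$. So $s_j:=z^{\ell_P}e_j$ is a frame of $E_j$, and
\begin{equation}
\label{eq;relation}
 s_1+s_2=z^{\ell_P}e.
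\end{equation}
We scale the coordinates so that all this holds near the closed discs $\{|z|\leq2\}$, and so that these discs are disjoint. We put $U_P:=\{|z|<1\}$.

\subsection{The weights and the limiting metric}

Stability gives $\deg L_j>\deg(E)/2$. Together with $\deg L_1\leq\deg L_2$, this yields
\[
 0<\deg L_1-\deg(E)/2\leq\sum_P\ell_P/2.
\]
As $a$ increases from $0$, the sum $\sum_P\max\{\ell_P/2-n_Pa,0\}$ decreases continuously and strictly from $\sum_P\ell_P/2$ until it reaches $0$. So the number $a$ in (\ref{eq;weights}) exists and is unique, and $\sum_Pb_{j,P}=\deg L_j-\deg(E)/2$ for both $j$.

A {\em limiting metric} is a metric $\hlim=\hlim_{L_1}\oplus\hlim_{L_2}$ of $E_{|X\setminus Z}$ with the following properties.
\begin{itemize}
\item $R(\hlim_{L_j})=R(h_{\det(E)})/2$ and $\hlim_{L_1}\otimes\hlim_{L_2}=h_{\det(E)}$.
\item $|z|^{2b_{j,P}}\hlim_{L_j}$ extends to a smooth metric of $L_j$ on $U_P$, for each $P\in Z$.
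\end{itemize}
To construct one, start with any metrics having the second property. Their curvature forms are smooth on $X$ and have the same integral as $R(h_{\det(E)})/2$. Smooth conformal factors therefore give the required curvatures. The product of the two metrics is then a constant multiple of $h_{\det(E)}$, and we rescale one of them. The same reasoning shows that $\hlim$ is unique up to the automorphisms $\Psi_{\gamma}$.

It is convenient to use the exponents $\beta_{j,P}:=\ell_P-b_{j,P}$, for which $\log|s_j|_{\hlim}-\beta_{j,P}\log|z|$ is smooth on $U_P$. They are non-negative, and (\ref{eq;weights}) gives
\begin{equation}
\label{eq;beta}
 \beta_{1,P}+\beta_{2,P}=\ell_P,\qquad
 \beta_{1,P}-\beta_{2,P}\leq2n_Pa,\quad\mbox{with equality if }\beta_{2,P}>0.
\end{equation}

\subsection{Symmetric and irreducible cases}
\label{subsection;symmetric}

We say that the Higgs bundle is {\em symmetric} if it is equivariant, together with $h_{\det(E)}$, under a holomorphic involution $\rho$ of $X$ with $\rho^{\ast}\omega=-\omega$. Then $\rho$ exchanges $L_1$ and $L_2$, so $a=0$ and $b_{j,P}=\ell_P/2$. Hence $\rho^{\ast}\hlim=\Psi_{\gamma}^{\ast}\hlim$ for some $\gamma$, and $\Psi_{\sqrt{\gamma}}^{\ast}\hlim$ is the only $\rho$-invariant limiting metric. In the symmetric case, $\hlim$ will denote this invariant metric.

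Suppose instead that the spectral curve is irreducible. Its normalization is a double covering $p:\widetilde{X}\to X$. The pull back $p^{\ast}(E,\theta)$ has a reducible spectral curve and is symmetric under the covering involution. It is polystable, since it carries the metric $p^{\ast}h_1$. If it is not stable, it is the direct sum of its eigenlines, and we define limiting metrics by taking all weights to be $0$. In either case, the invariant limiting metric descends to a metric $\hlim$ of $E$ on $X\setminus D(E,\theta)$.

\section{Convergence to the limiting configurations}

\subsection{Statements}

Let $(E,\delbar_E,\theta)$ be a stable, generically regular semisimple Higgs bundle of rank two and any degree, with $\tr\theta=0$. Put $\varepsilon_t:=(\log t)^{-1/2}$.

\begin{thm}
\label{thm;main}
Suppose that the spectral curve is reducible. Fix a limiting metric $\hlim$, a point $Q\in X\setminus Z$ and a non-zero vector $v\in L_{1|Q}$, and put $\gamma(t,Q):=|v|_{\hlim}/|v|_{h_t}$. For every compact set $K\subset X\setminus Z$ and every $k\geq0$, we have as $t\to\infty$
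\[
 \bigl\|\Psi_{\gamma(t,Q)}^{\ast}h_t-\hlim\bigr\|_{C^k(K)}
 +\bigl\|\nabla_{h_t}-\nabla_{\hlim}\bigr\|_{C^k(K)}=O(\varepsilon_t).
\]
\end{thm}

\begin{cor}
\label{cor;symmetric}
If the Higgs bundle is symmetric, or if its spectral curve is irreducible, then $\|h_t-\hlim\|_{C^k(K)}=O(\varepsilon_t)$ for every compact set $K\subset X\setminus D(E,\theta)$ and every $k\geq0$.
\end{cor}

In the proofs, $t$ is large and all constants are independent of $t$. On a disc we always apply the local normalization, so that $h_t$ is harmonic and $\hlim$ is flat away from $Z$. A norm without a subscript is taken with respect to $h_t$.

\subsection{The curvature measures}

We normalize $\ddc:=\frac{\sqrt{-1}}{\pi}\del\delbar$, so that $\ddc\log|z|$ is the Dirac measure at $0$. For a local holomorphic frame $s_j$ of $E_j$, put
\[
 \varphi_j:=\log\frac{|s_j|_{h_t}}{|s_j|_{\hlim}},\qquad
 \mu_j:=\ddc\log|s_j|_{h_t}.
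\]
Neither depends on the frame or on the choice of local normalization. Thus $\varphi_j$ is a function on $X\setminus Z$ with at most logarithmic singularities, and $\mu_j$ is a smooth measure on $X$. By \S\ref{subsection;simpson}, we have $\mu_j\geq0$. As currents on $X$,
\begin{equation}
\label{eq;ddc}
 \ddc\varphi_j=\mu_j-\sum_P\beta_{j,P}\,\delta_P.
\end{equation}
In particular, the total mass $\mu_j(X)=\sum_P\beta_{j,P}$ is independent of $t$.

Fix a volume form of total volume $1$, and let $G(x,y)$ be its Green function (see \cite[Chapter II]{L}). In our normalization, $G$ is smooth off the diagonal, $G(x,y)-\log|z(x)-z(y)|$ is smooth in any coordinate chart, and $u=\int_Xu\dvol+\int_XG(\cdot,y)\,\ddc u(y)$ for smooth $u$, hence for distributions. With $c_j:=\int_X\varphi_j\dvol$, we get
\begin{equation}
\label{eq;green}
 \varphi_j(x)=c_j+\int_XG(x,y)\,d\mu_j(y)-\sum_P\beta_{j,P}\,G(x,P).
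\end{equation}
Finally, we put
\[
 w_{j,P}:=\mu_j(U_P),\qquad r_P:=t^{-1/n_P}.
\]
Note that $\varphi_j$, $\mu_j$, $c_j$ and $w_{j,P}$ depend on $t$.

\begin{lem}
\label{lem;concentration}
On any compact subset of $X\setminus Z$, the density of $\mu_j$ and the $C^1$-norm of $\varphi_1+\varphi_2$ are $O(e^{-\epsilon t})$ for some $\epsilon>0$. Moreover,
\begin{equation}
\label{eq;sums}
 \sum_P(w_{1,P}-\beta_{1,P})=O(e^{-\epsilon t}),\qquad
 w_{1,P}+w_{2,P}-\ell_P=O(e^{-\epsilon t}),
\end{equation}
\begin{equation}
\label{eq;moment}
 \int_{U_P}|z|\,d\mu_j\leq Cr_P.
\end{equation}
\end{lem}
\pf
In the frames of Theorem \ref{thm;local}, we have
\[
 \mu_j=\frac12\ddc\log H_{jj},\qquad
 \varphi_1+\varphi_2=\frac12\log\frac{H_{11}H_{22}}{\det H},
\]
where the second identity uses $\det(h_t)=\det(\hlim)$. This proves the first assertion. The first estimate in (\ref{eq;sums}) then follows from the value of $\mu_1(X)$. For the second, (\ref{eq;ddc}) gives $w_{1,P}+w_{2,P}-\ell_P=\int_{U_P}\ddc(\varphi_1+\varphi_2)$, and Stokes' formula bounds this by the derivative of $\varphi_1+\varphi_2$ on $\del U_P$.

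Let $r_P\leq|z_0|\leq1$, and use the coordinate $\zeta\in\Delta(1)$ given by $z=z_0(1+\zeta/2)$. Since $|\omega/dz|$ is comparable to $|z|^{n_P-1}$, the Higgs field $t\theta$ satisfies (\ref{eq;gap}) in this coordinate, with $T=t|z_0|^{n_P}=(|z_0|/r_P)^{n_P}\geq1$ and with $B$ independent of $t$ and $z_0$. By Theorem \ref{thm;local}, the density of $\mu_j$ at $z_0$ in the coordinate $z$ is at most $C|z_0|^{-2}e^{-\epsilon T}$. Therefore
\[
 \int_{U_P}|z|\,d\mu_j\leq r_P\,\mu_j(X)
 +C\int_{r_P}^{\infty}e^{-\epsilon(x/r_P)^{n_P}}dx\leq C'r_P,
\]
which is (\ref{eq;moment}).
\qed

\subsection{A Schwarz lemma at the zeroes}

\begin{prop}
\label{prop;schwarz}
There is a constant $C$ with the following property. If $P\in Z$ and $\eta>0$ satisfy $w_{1,P}\leq\ell_P-\eta$, then
\[
 c_1-c_2\leq\frac{w_{1,P}-w_{2,P}}{n_P}\log t+\frac{C}{\eta}.
\]
The same holds with the indices $1$ and $2$ exchanged.
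\end{prop}
\pf
We drop the subscript $P$, so that $r$ now means $r_P$, and we use the sections in (\ref{eq;relation}). Put $M_j:=e^{c_j}r^{w_j}$. We have to show that $\log(M_1/M_2)\leq C/\eta$.

Add $\log|s_j|_{\hlim}$ to (\ref{eq;green}). The singular terms $\beta_j\log|z|$ cancel. Since the mass of $\mu_j$ is bounded, we obtain
\[
 \log|s_j|(z)=c_j+\int_U\log|z-y|\,d\mu_j(y)+O(1)\qquad(|z|\leq1/2).
\]
For $|z|\leq r$ we have $\log|z-y|\leq\log r+|y|/r$. For $0<\tau\leq1$, the mean of $\log|z-y|$ over the circle $|z|=\tau r$ is at least $\log(\tau r)$. Using $\mu_j\geq0$ and (\ref{eq;moment}), we deduce
\begin{equation}
\label{eq;two}
 \max_{|z|\leq r}|s_j|\leq CM_j,\qquad
 \max_{|z|=\tau r}|s_1|\geq C^{-1}M_1\tau^{w_1}.
\end{equation}

Next, write $t\theta=f\,d\zeta$ with $\zeta:=z/r$. Because $tr^n=1$, the eigenvalues of $f$ are bounded on $|\zeta|<2$. By Lemma \ref{lem;simpson}, $|f|$ is bounded on $|\zeta|\leq1$. So (\ref{eq;log}) shows that $\log|e|+C|\zeta|^2$ is subharmonic there, for a suitable constant $C$. The maximum principle, (\ref{eq;relation}) and (\ref{eq;two}) give
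\[
 \max_{|z|\leq r}|e|\leq C\max_{|z|=r}|e|\leq C'r^{-\ell}(M_1+M_2).
\]
We now evaluate $s_1=z^{\ell}e-s_2$ on the circle $|z|=\tau r$ and use (\ref{eq;two}) again. This yields a constant $C_0\geq1$ such that
\[
 M_1\tau^{w_1}\leq C_0\bigl(M_1\tau^{\ell}+M_2\bigr)\qquad(0<\tau\leq1).
\]
Take $\tau:=(2C_0)^{-1/\eta}$. Since $w_1+\eta\leq\ell$, we have $C_0\tau^{\ell}\leq\tau^{w_1}/2$. Hence
\[
 M_1/M_2\leq2C_0\tau^{-w_1}\leq\tau^{-\ell}=(2C_0)^{\ell/\eta},
\]
as required. The argument is symmetric in the two indices.
\qed

\subsection{Determination of the weights}

\begin{prop}
\label{prop;weights}
We have $w_{j,P}=\beta_{j,P}+O(\varepsilon_t)$ for all $j$ and $P$, and $c_1-c_2=O(\log t)$.
\end{prop}
\pf
Put $\eta:=(4|Z|)^{-1}\max_P|w_{1,P}-\beta_{1,P}|$. By (\ref{eq;sums}), the first assertion amounts to $\eta=O(\varepsilon_t)$. We may suppose that $\eta\geq\varepsilon_t$, so that the errors in (\ref{eq;sums}) are at most $\eta$. The sum of the numbers $w_{1,P}-\beta_{1,P}$ then has absolute value at most $\eta$, while one of them has absolute value $4|Z|\eta$. So there are $P,P'\in Z$ with
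\[
 w_{1,P}\geq\beta_{1,P}+2\eta,\qquad w_{1,P'}\leq\beta_{1,P'}-2\eta.
\]

At $P$, (\ref{eq;sums}) gives $0\leq w_{2,P}\leq\beta_{2,P}-\eta\leq\ell_P-\eta$. In particular $\beta_{2,P}>0$, so $w_{1,P}-w_{2,P}\geq2n_Pa+3\eta$ by (\ref{eq;beta}). Proposition \ref{prop;schwarz}, with the indices exchanged, gives
\[
 c_1-c_2\geq(2a+3\eta/n_P)\log t-C/\eta.
\]
At $P'$, we have $w_{1,P'}\leq\ell_{P'}-\eta$ and $w_{2,P'}\geq\beta_{2,P'}$. So $w_{1,P'}-w_{2,P'}\leq2n_{P'}a$ by (\ref{eq;beta}), and Proposition \ref{prop;schwarz} gives
\[
 c_1-c_2\leq2a\log t+C/\eta.
\]
The two inequalities together show that $\eta^2\log t$ is bounded. This is the first assertion.

Since $\sum_Pb_{1,P}>0$, there is a point $P$ with $0<b_{1,P}\leq\ell_P/2$. There both $\beta_{1,P}$ and $\beta_{2,P}$ are less than $\ell_P$. By the first assertion, both forms of Proposition \ref{prop;schwarz} apply at $P$ with a fixed $\eta$. They give $c_1-c_2=O(\log t)$.
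\qed

\subsection{Proof of Theorem \ref{thm;main}}

Let $K\subset X\setminus Z$ be any compact set containing $Q$. Choose discs $V_P\subset U_P$ around the points $P\in Z$ whose closures miss $K$, and consider the integral in (\ref{eq;green}) for $x\in K$. The part outside $\bigcup V_P$ is exponentially small by Lemma \ref{lem;concentration}, since $G(x,\cdot)$ is bounded in $L^1$. On $V_P$ we have $|G(x,y)-G(x,P)|\leq C|z(y)|$, and $\mu_j(V_P)-w_{j,P}$ is exponentially small. So (\ref{eq;moment}) and Proposition \ref{prop;weights} give
\begin{equation}
\label{eq;oscillation}
 \varphi_j(x)-c_j=\sum_P(w_{j,P}-\beta_{j,P})\,G(x,P)+O\Bigl(\sum_Pr_P\Bigr)=O(\varepsilon_t).
\end{equation}
Write $\gamma:=\gamma(t,Q)=e^{-\varphi_1(Q)}$. Because $\varphi_1+\varphi_2$ is exponentially small, (\ref{eq;oscillation}) implies that on $K$
\begin{equation}
\label{eq;C0}
 \varphi_1+\log\gamma=O(\varepsilon_t),\qquad\varphi_2-\log\gamma=O(\varepsilon_t).
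\end{equation}
It also follows that $2\log\gamma=c_2-c_1+O(\varepsilon_t)=O(\log t)$. So $\gamma$ and $\gamma^{-1}$ are bounded by a power of $t$.

It remains to work on a small disc in $X\setminus Z$. Take holomorphic frames $u_j$ of $L_j$ which have length $1$ for the flat metric $\hlim$. Let $v_j$ and $H$ be given by Theorem \ref{thm;local} for $h_t$. Write $\Psi_{\gamma}u_j=g_jv_j$, where $g_j$ is holomorphic and nowhere zero. After multiplying $v_j$ by a constant of modulus one, we may assume that $g_j$ is positive at the centre. By (\ref{eq;C0}), the harmonic functions $\log|g_j|$ are $O(\varepsilon_t)$. Hence $g:=\diag(g_1,g_2)$ is $I+O(\varepsilon_t)$ in every $C^k$-norm on a smaller disc.

In the frame $(u_1,u_2)$, the metric $\hlim$ has Gram matrix $I$ and connection form $0$. The Gram matrix of $\Psi_{\gamma}^{\ast}h_t$ and the connection form of $\nabla_{h_t}$ are, respectively,
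\[
 \overline{g}Hg\qquad\mbox{and}\qquad
 g^{-1}\del g+\Psi_{\gamma}\,g^{-1}(H^{-1}\del H)\,g\,\Psi_{\gamma}^{-1}.
\]
The first is $I+O(\varepsilon_t)$ in $C^k$. The second is $O(\varepsilon_t)$ in $C^k$, because $H^{-1}\del H$ decays exponentially while $\gamma^{\pm1}$ grows at most polynomially. Theorem \ref{thm;main} is proved.
\qed

\subsection{Proof of Corollary \ref{cor;symmetric}}

In the symmetric case, uniqueness gives $\rho^{\ast}h_t=h_t$, and therefore $\varphi_2(Q)=\varphi_1(\rho(Q))$. By (\ref{eq;C0}), the left side is $\log\gamma+O(\varepsilon_t)$ and the right side is $-\log\gamma+O(\varepsilon_t)$. So $\gamma=1+O(\varepsilon_t)$, and $\Psi_{\gamma}$ can be omitted from Theorem \ref{thm;main}.

Suppose that the spectral curve is irreducible, and let $p$ be as in \S\ref{subsection;symmetric}. If $p^{\ast}(E,\theta)$ is stable, we apply the symmetric case to $p^{\ast}h_t$. The estimate descends, because $p$ is unramified over $X\setminus D(E,\theta)$. Otherwise $p^{\ast}(E,t\theta)$ is the sum of two non-isomorphic Higgs line bundles of equal degree. Its Hermitian-Einstein metrics with the given determinant are then exactly the limiting metrics. Since $p^{\ast}h_t$ is invariant under the covering involution, we have $h_t=\hlim$ for every $t$.
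\qed

\end{document}
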